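# A short proof of the Etingof–Walton theorem on Hopf actions on commutative domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Walton proved that a finite-dimensional cosemisimple Hopf algebra acting inner faithfully on a commutative domain, over an algebraically closed field of characteristic zero, is a group algebra. Skryabin removed the restriction on the characteristic. We give a short proof, valid in every characteristic, that uses only textbook algebra. We attach one idempotent to the generic orbit, show that it has no poles, and read off the theorem.

## 1. Introduction

An action of a Hopf algebra $H$ on an algebra $A$ means a left $H$-module algebra structure. It is *inner faithful* if no nonzero Hopf ideal of $H$ annihilates $A$.

**Theorem.** *Let $k$ be an algebraically closed field of any characteristic. Let $H$ be a finite-dimensional cosemisimple Hopf algebra over $k$, that is, one whose dual $K=H^*$ is semisimple. If $H$ acts inner faithfully on a commutative domain $A$ over $k$, then $K$ is commutative and $H$ is the group algebra of a finite group.*

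No finiteness condition is imposed on $A$. In characteristic zero this is the main theorem of Etingof and Walton [EW, Theorems 1.3 and 4.1]. In that case "cosemisimple" is equivalent to "semisimple" by [LR], but our proof does not use this equivalence.

### Previous proofs

The earlier proofs known to me all go through the theorem that a semisimple Hopf algebra has only finitely many coideal subalgebras.

* Etingof and Walton [EW] start from the semisimplicity of coideal subalgebras, which rests on Skryabin's freeness theory [Sk07]. They encode coideal subalgebras by module categories and module functors, and obtain finiteness from Ocneanu rigidity [ENO]. They then reduce to finitely generated $A$ and show that a map from an open subset of $\operatorname{Spec}A$ to a Grassmannian is regular, hence constant. In positive characteristic they need $H$ to be both semisimple and cosemisimple.
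* Skryabin [Sk17] proved the finiteness theorem for Hopf algebras that are either semisimple or cosemisimple, in any characteristic. He deduced the Theorem in the form stated above.
* Azzouz, Ghosh and Palcoux [AGP] recently reproved the finiteness theorem over $\mathbb C$, with the bound $2^{\dim K-1}$. They use categorical separability of coideal subalgebras, Hochschild cohomology of algebra objects, and open orbits of algebraic groups. Together with [EW, §4], this gives another proof over $\mathbb C$.

### What is new

The contribution is the proof, not the statement. It does not use the finiteness theorem, any freeness theorem, or the semisimplicity of coideal subalgebras. It involves no tensor categories, deformation theory or Grassmannians.

The structure theory of coideal subalgebras is replaced by one dimension count (Lemma 1). Rigidity is replaced by the homogeneity of one quadratic equation (Lemmas 2 and 3). Credit for the individual ingredients is given in §4.

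### Facts used

We use Nakayama's lemma and the following three textbook facts.

**(F1)** The antipode $S$ of a finite-dimensional Hopf algebra $K$ is bijective. Also, $K$ is semisimple if and only if some $\Lambda\in K$ satisfies $\varepsilon(\Lambda)=1$ and $y\Lambda=\varepsilon(y)\Lambda$ for all $y\in K$ [Mo, 2.1.3 and 2.2.1]. In particular, semisimplicity is preserved by extension of the ground field.

**(F2)** Let $B$ be a finite-dimensional algebra with Jacobson radical $J$. Every finite-dimensional $B$-module $M$ has a projective cover: a surjection $P\to M$ with $P$ finite-dimensional projective and with kernel contained in $JP$ [ARS, §I.4].

**(F3)** The integral closure of a subring of a field $F$ is the intersection of the valuation rings of $F$ that contain the subring [AM, Corollary 5.22].

We write $\Delta(y)=y_1\otimes y_2$, with summation understood. A *right coideal subalgebra* of $K$ is a unital subalgebra $B$ with $\Delta(B)\subseteq B\otimes K$.

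## 2. Three lemmas

**Lemma 1.** *Let $K$ be a finite-dimensional Hopf algebra over any field, and let $B$ be a right coideal subalgebra. Then $K$ is a projective left $B$-module. If $K$ is semisimple, there is $e\in B$ with*
$$\varepsilon(e)=1,\qquad be=\varepsilon(b)e\quad\text{for all } b\in B.$$

*Proof.* Let $n=\dim K$ and let $J$ be the radical of $B$. For a left $B$-module $M$, let $B$ act on $M\otimes K$ diagonally:
$$b\cdot(m\otimes y)=b_1m\otimes b_2y.$$
The map $x\otimes y\mapsto x_1\otimes x_2y$ on $K\otimes K$ has inverse $x\otimes y\mapsto x_1\otimes S(x_2)y$, and both maps preserve $B\otimes K$. The first map turns left multiplication on the first factor into the diagonal action. Hence, as $B$-modules,
$$K\otimes K\cong K^{\oplus n},\qquad B\otimes K\cong B^{\oplus n}.$$

Let $\pi:P\to K$ be a projective cover over $B$, with kernel $N\subseteq JP$. By the second isomorphism, $P\otimes K$ is projective. So the surjection
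$$\pi\otimes\mathrm{id}:P\otimes K\longrightarrow K\otimes K\cong K^{\oplus n}$$
lifts through $\pi^{\oplus n}$ to a $B$-linear map $\varphi:P\otimes K\to P^{\oplus n}$. By Nakayama's lemma $\varphi$ is onto. Its source and target have the same dimension, so it is an isomorphism. Therefore
$$N\otimes K=\varphi^{-1}(N^{\oplus n})\subseteq J\cdot(P\otimes K).\tag{1}$$

Given a $B$-linear map $f:P\to B$, define $\mu:P\otimes K\to K$ by $\mu(p\otimes y)=S(f(p))\,y$. Then
$$\mu\bigl(b\cdot(p\otimes y)\bigr)=S(f(p))\,S(b_1)b_2\,y=\varepsilon(b)\,\mu(p\otimes y).$$
Since $\varepsilon(J)=0$, (1) shows that $\mu$ vanishes on $N\otimes K$. Thus $S(f(N))=0$, and so $f(N)=0$. As $P$ embeds in a free module, the maps $f$ separate its elements. Hence $N=0$, and $K\cong P$ is projective.

If $K$ is semisimple, the trivial module is a direct summand of $K$, so it too is projective over $B$. The surjection $\varepsilon$ from $B$ to the trivial module therefore has a $B$-linear section. Let $e$ be the image of $1$ under this section. ∎

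The other two lemmas concern the homogeneous quadratic equation
$$(x\otimes1)\,\Delta(x)=x\otimes x.\tag{2}$$

**Lemma 2.** *Let $K$ be a finite-dimensional semisimple Hopf algebra over any field. If $x\in K$ satisfies (2) and $\varepsilon(x)=0$, then $x=0$.*

*Proof.* Put
$$B=\{b\in K:\ (x\otimes1)\Delta(b)=x\otimes b\}.$$
This subspace contains $1$ and $x$. It is a subalgebra, because for $b,c\in B$
$$(x\otimes1)\Delta(bc)=(1\otimes b)(x\otimes1)\Delta(c)=x\otimes bc.$$
Applying $\mathrm{id}\otimes\Delta$ to the defining equation gives $xb_1\otimes b_2\otimes b_3=x\otimes b_1\otimes b_2$, which says that $\Delta(b)\in B\otimes K$. So $B$ is a right coideal subalgebra. Applying $\mathrm{id}\otimes\varepsilon$ instead gives $xb=\varepsilon(b)x$ for all $b\in B$.

Take $e\in B$ as in Lemma 1. Then $x=\varepsilon(e)x=xe=\varepsilon(x)e=0$. ∎

For a field extension $F/k$, write $K_F=F\otimes_kK$. This is a Hopf algebra over $F$, and we identify $K$ with $1\otimes K\subseteq K_F$.

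**Lemma 3.** *Let $K$ be a finite-dimensional semisimple Hopf algebra over an algebraically closed field $k$, and let $F/k$ be a field extension. If $e\in K_F$ satisfies (2) and $\varepsilon(e)=1$, then $e\in K$.*

*Proof.* Write $e=\sum c_i\otimes y_i$, where the $y_i$ form a basis of $K$, and suppose that some $c_i\notin k$. By (F3) there is a valuation ring $R$ of $F$ that contains $k$ but not all the $c_i$. Let $\mathfrak m$ be its maximal ideal. Choose $c$ among the $c_i$ with the least valuation. Then $c\notin R$, so $c^{-1}\in\mathfrak m$.

The element $x=c^{-1}e$ lies in $R\otimes K$ and has a coordinate equal to $1$. It satisfies (2) by homogeneity, and $\varepsilon(x)=c^{-1}\in\mathfrak m$. Its image in the semisimple Hopf algebra $K_{R/\mathfrak m}$ is therefore a nonzero solution of (2) with counit $0$. This contradicts Lemma 2. ∎

## 3. Proof of the Theorem

The action of $H$ corresponds to a coaction $\rho:A\to A\otimes K$, written $\rho(a)=a_0\otimes a_1$, which is an algebra homomorphism. Hopf ideals of $H$ are the annihilators of Hopf subalgebras of $K$. So inner faithfulness says that no proper Hopf subalgebra $K'\subsetneq K$ satisfies $\rho(A)\subseteq A\otimes K'$.

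**Step 1: a constant idempotent.** Let $F$ be the fraction field of $A$, and let $B\subseteq K_F$ be the $F$-span of $\rho(A)$. Since $A$ is commutative, $B$ is a commutative subalgebra. It is a right coideal, since coassociativity gives $\Delta(\rho(a))=\rho(a_0)\otimes_F a_1$.

By Lemma 1 and commutativity, there is $e\in B$ with
$$\varepsilon(e)=1,\qquad eb=\varepsilon(b)e\quad\text{for all } b\in B.\tag{3}$$
As $\Delta(e)\in B\otimes_FK_F$, (3) gives $ee_1\otimes e_2=e\otimes\varepsilon(e_1)e_2=e\otimes e$. So $e$ satisfies (2), and Lemma 3 shows that $e\in K$.

**Step 2: $e$ is an integral of $K$.** Let $C\subseteq K$ be the coefficient coalgebra of the comodule $A$. It is spanned by the elements $c=f(a_0)a_1$, where $a\in A$ and $f:A\to k$ is linear, and it satisfies $\rho(A)\subseteq A\otimes C$.

Since $e\in K$, equation (3) for $b=\rho(a)$ reads $a_0\otimes ea_1=a\otimes e$ in $A\otimes K$. Applying $f\otimes\mathrm{id}$ gives
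$$ec=f(a)e=\varepsilon(c)e.$$

The subalgebra $K'$ generated by $C$ is a subbialgebra, hence a Hopf subalgebra. (Indeed, $S|_{K'}$ is the inverse of the inclusion map in the finite-dimensional convolution algebra $\operatorname{Hom}(K',K)$. It is thus a convolution polynomial in the inclusion, and so takes values in $K'$.) By inner faithfulness, $K'=K$. Therefore
$$ey=\varepsilon(y)e\quad\text{for all }y\in K.\tag{4}$$

**Step 3: $K$ is contained in $B$.** Let
$$L=\{(\mathrm{id}\otimes h)\Delta(e):h\in K^*\}\subseteq K.$$
Then $\Delta(e)\in L\otimes K$. Also $L\subseteq B$, because $B$ is a right coideal containing $e$. For $y\in K$, (4) gives
$$e_1y\otimes e_2=e_1y_1\otimes e_2y_2S(y_3)=\Delta(ey_1)\,(1\otimes S(y_2))=e_1\otimes e_2S(y).$$
Hence $L$ is a right ideal of $K$. It therefore contains $e_1S(e_2)=\varepsilon(e)1=1$. So $K=L\subseteq B$, and $K$ is commutative.

Finally, a commutative semisimple algebra over $k$ is a product of copies of $k$. The algebra homomorphisms $K\to k$ thus form a basis of $H=K^*$. They are the grouplike elements of $H$, so $H$ is the group algebra of the finite group they form. ∎

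## 4. An example and attributions

**The pole in the nonsemisimple case.** The counterexample in [EW, Example 3.5] shows exactly what semisimplicity prevents. Suppose $\operatorname{char}k\ne2$, and let $K$ be Sweedler's Hopf algebra:
$$g^2=1,\quad z^2=0,\quad gz=-zg,\quad \Delta(g)=g\otimes g,\quad \Delta(z)=1\otimes z+z\otimes g.$$
It coacts inner faithfully on $k[u]$ by $\rho(u)=u\otimes g+1\otimes z$. An element satisfying (3) still exists, namely
$$e=\tfrac12\,(1+g+u^{-1}z).$$
But it has a pole at $u=0$. The leading coefficient $z/2$ is a nonzero solution of (2) with counit $0$, which is what Lemma 2 excludes when $K$ is semisimple.

**Attributions.** None of the following works is used as an input to the proof.

* The algebra $B$ in Step 1 is Skryabin's orbital subalgebra [Sk04, §§2–3] at the generic point. It is the generic version of the algebras $A_\chi$ of [EW].
* The statement of Lemma 1 is a weak form of Skryabin's freeness theorem [Sk07]. Earlier cases are in [NZ] for Hopf subalgebras and in [Ko, Ma] for commutative $B$. The two module isomorphisms at the start of its proof are of the kind used in [NZ]. Minimal projective presentations and the radical play a related role in [CSZ]. I have not seen the dimension count given here in the literature.
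* Equation (2) is the equation of a group-like projection. For the relation between such projections and integrals in coideal subalgebras, see [CKS].
* Lemma 3 is a valuative form of the classical fact that a projective variety missing a hyperplane is finite. I did not have the full text of [Sk17] at hand. As I recall it, that paper combines the results of [Sk07] with the geometry of the projective scheme of coideal subalgebras, so I claim no priority for the idea of using completeness.
* Step 3 is the classical nondegeneracy of integrals [LS].
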